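\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Kinf}{K_\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vp}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\BK}{\mathrm{BK}}
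\newcommand{\Hf}{H^1_{\mathrm f}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Signed Selmer groups of congruent forms]{A short proof of the congruence theorem for signed Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hatley and Lei which compares the Iwasawa invariants of the signed Selmer groups of two congruent non-ordinary modular forms. Its global part is a single Euler characteristic computation modulo $p$. The resulting formula is exact for every sign and twist, and shows that a correction is needed for a few exceptional values of $a_p$. We also prove the accompanying congruences for central Selmer coranks and for analytic ranks, with no hypothesis on cotorsion or on $\mu$-invariants and without using the parity conjecture.
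\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $f$ and $g$ be newforms of the same weight with isomorphic Galois representations modulo an odd prime $p$. For $p$-ordinary elliptic curves, Greenberg and Vatsal \cite{GV} showed that the condition $\mu=0$ passes from one curve to the other. They also showed that the $\lambda$-invariants then agree, once the local conditions at the bad primes are dropped. Kim \cite{Kim} proved the analogue for the plus and minus Selmer groups of Kobayashi \cite{Kob}. Hatley and Lei \cite[Theorem~4.6]{HL} treated the signed Selmer groups $\Sel_1$ and $\Sel_2$ of \cite{LLZ10} in any even weight, and applied their theorem to the parity of ranks \cite[Theorem~5.7, Corollary~5.8]{HL}.

Most of the work in \cite{HL} goes into excluding proper submodules of finite index. This uses Kato's theorem on Iwasawa cohomology, a self-duality statement for the local conditions, global duality, and a control theorem for an auxiliary twist. Ponsinet \cite{Pon} takes a similar route for Hodge--Tate weights $0$ and $1$; see \cite{FM,CL} for more recent comparison results. The aim of this paper is to show that none of these four ingredients is needed to compare the invariants. Our results are as follows.

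\begin{itemize}
\item For each sign $i$ and each twist, the group $\Sel_i$ of $f$ is cotorsion with $\mu=0$ if and only if that of $g$ is. The non-primitive $\lambda$-invariants then satisfy
\[
\lambda_i^{\Sigma_0}(f)+e_i(f)=\lambda_i^{\Sigma_0}(g)+e_i(g),
\]
where $e_i$ counts the zeros of the $i$-th Coleman map (Theorem~\ref{thm:main}). One has $e_i(f)=e_i(g)$ unless $i=1$ and one of the forms has $a_p=p^j+p^{k-2-j}$ for some $j$.
\item At the self-dual twists, the Selmer coranks of $f$ and $g$ over $\QQ$ agree modulo $2$ up to explicit local terms (Theorem~\ref{thm:parity}). So do the analytic ranks (Theorem~\ref{thm:analytic}).
\end{itemize}

Our statements depart from those of \cite{HL} in two ways, which are discussed in \S\ref{sec:hyp}. First, the terms $e_i$ are absent from \cite[Theorem~4.6]{HL}. Our formula shows that the equality printed there holds exactly when $e_i(f)=e_i(g)$. Second, \cite[Theorem~5.7]{HL} is stated for all twists, but it is false in general away from the self-dual ones. At a self-dual twist which is a zero of a Coleman map, we recover it only under an isotropy condition that is also used in \cite{HL}.

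\subsection{Notation}

Let $E/\Qp$ be a finite extension with ring of integers $\cO$, uniformizer $\vpi$ and residue field $\FF$. A bar denotes reduction modulo $\vpi$, and $M^\vee$ is the Pontryagin dual of $M$. Write $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Gamma_0\times\Delta$ with $\Gamma_0\cong\Zp$, and factor the cyclotomic character accordingly as $\chi=\kappa\omega$. Let $\gamma$ generate $\Gamma_0$, and let $\Kinf$ be the fixed field of $\Delta$. Put $\Lambda(\Gamma)=\cO\lb\Gamma\rb$, $\Lambda=\cO\lb\Gamma_0\rb$ and $\Omega=\Lambda/\vpi$.

As in \cite{HL}, $f$ and $g$ are newforms of even weight $k\ge2$ and levels $N_f,N_g$ prime to $p$, whose coefficients are totally real and lie in $\cO$. Such forms have trivial nebentypus \cite[\S\S3--4]{Ri77}. Put $h=k-1$. Let $T_f$ be a stable lattice in the cohomological representation $V_f$. Set $\T_f=T_f(h)$ and $A_f=(V_f/T_f)(1)\cong\T_f^\vee(1)$. Notation introduced for $f$ applies to $g$ as well. We make two hypotheses.
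\begin{itemize}
\item[\textbf{(BLZ)}] Both $a_p(f)$ and $a_p(g)$ have valuation greater than $\lfloor(k-2)/(p-1)\rfloor$.
\item[\textbf{(cong)}] The $G_\QQ$-modules $\bar T_f$ and $\bar T_g$ are isomorphic.
\end{itemize}

Let $\Sigma$ be a finite set of places containing $p$, $\infty$ and the divisors of $N_fN_g$, and let $\Sigma_0=\Sigma\setminus\{p,\infty\}$. We write $H^n_\Sigma$ for Galois cohomology with ramification restricted to $\Sigma$. Finally, fix $s\in\ZZ$ and $\theta\in\hat\Delta$, and put $\xi=\chi^s\theta^{-1}$. Thus $A_f(\xi)$ is the module $A_{f,s}(\theta^{-1})$ of \cite{HL}.

\subsection{Sketch of proofs}

The kernel of a Coleman map is generated by one element. The non-primitive Selmer group is therefore the kernel of one map to $\Lambda^\vee$. If its $\vpi$-torsion is finite, Tate's Euler characteristic formula forces the residual $H^2$ to vanish and the residual map to be onto. It follows at once that the Selmer group is divisible, so its $\lambda$-invariant can be read off modulo $\vpi$. The generators for $f$ and $g$ become congruent after multiplication by polynomials of degrees $e_i(f)$ and $e_i(g)$, and this gives the formula. These degrees are evaluated in \S\ref{sec:zeros}.

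Several ideas come from earlier work. The use of non-primitive groups and of a cofree local quotient at $p$ is from \cite{GV}. The link between $\mu=0$, the residual $H^2$ and residual surjectivity appears for elliptic curves in \cite{Gr11,NS}. The images of Coleman maps were determined in \cite{LLZ11}; we derive what we need from an index count.

For parity we use the method of Mazur and Rubin \cite{MR}, in the form given in \cite{KMR}. Our computations at $\ell\ne p$ are a rank two version of those of Nekov\'a\v r \cite{Ne15}. Their relation to local $\lambda$-invariants is studied in \cite{AAS,GJS}. Lemma~\ref{lem:atp} is a special case of the local sign decomposition of \cite{BKNO}, which suggested our direct proof of it. None of the comparison theorems of these papers is used below.

\section{Signed Selmer groups}

\subsection{Coleman maps and local conditions}

We use the usual operators $\vp,\psi$ and action of $\Gamma$ on $\cO\lb\pi\rb$. Put $q=\vp(\pi)/\pi$ and $t=\log(1+\pi)$.

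Since $k$ is even, $p+1$ does not divide $k-1$. By \cite[\S4]{BLZ}, hypothesis \textbf{(BLZ)} then implies that $\bar\T_f|_{G_{\Qp}}$ is absolutely irreducible. In particular, stable lattices are unique up to scaling. After a Tate twist, \cite[\S3]{BLZ} provides a basis $n_1,n_2$ of the Wach module $\NN_f=\NN(\T_f)$ with the following properties. It is the basis used in \cite[\S4.2]{HL}.
\begin{itemize}
\item[(W1)] $\vp(n_1)=n_2$ and $\vp(n_2)=q^{-h}(-n_1+\beta n_2)$, where $\beta\in\vpi\cO\lb\pi\rb$ and $\beta(0)=a_p(f)$.
\item[(W2)] Modulo $\vpi$, the matrices of $\vp$ and of each $\sigma\in\Gamma$ do not depend on $f$.
\item[(W3)] Modulo $\pi^h$, the matrix of each $\sigma\in\Gamma$ is diagonal and does not depend on $f$.
\end{itemize}
Reduction modulo $\pi$ gives a basis $\nu_1,\nu_2$ of $D=\DD_{\mathrm{cris}}(V_f(h))$, and $\Fil^{-j}D=E\nu_1$ for $0\le j\le k-2$.

By absolute irreducibility, $\bar\T_f$ has no non-zero invariants over $\Qp(\mu_{p^\infty})$, and $H^0(\Qp,-)$ and $H^2(\Qp,-)$ vanish on all its twists. It follows that $H_f=H^1_\Iw(\Qp,\T_f)$ is free of rank two over $\Lambda(\Gamma)$ and that $\bar H_f=H^1_\Iw(\Qp,\bar\T_f)$. Likewise, the specialization of $H_f$ at a character $\rho$ of $\Gamma$ is $H^1(\Qp,\T_f(\rho^{-1}))$. We write $x_\rho$ for the image of $x\in H_f$ in this group.

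Fontaine's isomorphism $H^1_\Iw(\Qp,-)\cong\DD(-)^{\psi=1}$ is functorial \cite[\S II.1]{CC}, and it identifies $H_f$ with $\NN_f^{\psi=1}$ \cite[Appendix~A]{Ber}. The elements $(1+\pi)\vp(n_i)$ form a $\Lambda(\Gamma)$-basis of $(\vp^*\NN_f)^{\psi=0}$, and the Coleman maps of \cite[\S\S3--4]{LLZ10} are the coordinates of $1-\vp$:
\begin{equation}\label{eq:col}
(1-\vp)x=\sum_{i=1}^2\Col_{f,i}(x)\cdot(1+\pi)\vp(n_i).
\end{equation}

Let $P_f$ be the Iwasawa cohomology of $\T_f(\xi^{-1})$ along $K_{\infty,p}/\Qp$. It is the twist by $\kappa^{-s}$ of the $\xi|_\Delta$-component of $H_f$, and it is dual to $H^1(K_{\infty,p},A_f(\xi))$. By twisting, $\Col_{f,i}$ gives a $\Lambda$-linear map $P_f\to\Lambda$. Let $L_{f,i}$ be its kernel and $e_i(f)$ the $\lambda$-invariant of its cokernel. The cokernel is torsion by Lemma~\ref{lem:red} below. Define
\[
\Sel_i^{\Sigma_0}(A_f(\xi)/\Kinf)=\{c\in H^1_\Sigma(\Kinf,A_f(\xi)):\langle L_{f,i},c_p\rangle=0\}.
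\]
The subgroup $\Sel_i(A_f(\xi)/\Kinf)$ consists of the classes which are unramified, or equivalently trivial, at the places above $\Sigma_0$. In \cite{HL}, these two groups appear as the $\theta$-components of the signed Selmer groups of $A_{f,s}$ over $\QQ(\mu_{p^\infty})$. The group $\Sel_i(A_f(\xi)/\QQ)$ consists of the classes over $\QQ$ which are unramified away from $p$ and annihilate the image of $L_{f,i}$ at $p$.

For $\ell\in\Sigma_0$, consider the Euler polynomial $1-a_\ell(f)X+\ell^{k-1}X^2$, with the last term omitted if $\ell\mid N_f$. Let $d_\ell(f)$ be the multiplicity of $\xi(\ell)\ell^{1-k}$ as a root of its reduction modulo $\vpi$. For $v\mid\ell$, the group $H^1(K_{\infty,v},A_f(\xi))$ is cofinitely generated over $\cO$, of corank $d_\ell(f)$ \cite[Proposition~2.4]{GV}.

\subsection{Coleman maps modulo $\vpi$}

\begin{lemma}\label{lem:red}
There is a $G_\QQ$-isomorphism $\bar\T_f\cong\bar\T_g$ under which $\overline{\Col}_{f,i}=\overline{\Col}_{g,i}$ for $i=1,2$. These maps are non-zero on every $\Delta$-component.
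\end{lemma}

\begin{proof}
By (W2), the chosen bases identify the $(\vp,\Gamma)$-modules of $\bar\T_f$ and $\bar\T_g$. This gives a $G_{\Qp}$-isomorphism which respects \eqref{eq:col}. By Schur's lemma it is a scalar multiple of the isomorphism in \textbf{(cong)}, so it is $G_\QQ$-equivariant.

The kernel of $1-\vp$ on $\DD(\bar\T_f)$ is $H^0(\Qp(\mu_{p^\infty}),\bar\T_f)=0$. On each component, $(\overline{\Col}_{f,1},\overline{\Col}_{f,2})$ is therefore an injection $\Omega^2\to\Omega^2$. Hence neither coordinate is zero.
\end{proof}

We use this identification from now on.

\subsection{Zeros of the Coleman maps}\label{sec:zeros}

A \emph{zero} of $\Col_{f,i}$ is a character of $\Gamma$ at which its whole image vanishes. Thus $e_i(f)$ counts, with multiplicity, the zeros that agree with $\xi$ on $\Delta$. We call the $(p-1)h$ characters $\chi^j\delta$, with $0\le j\le k-2$ and $\delta\in\hat\Delta$, \emph{critical}.

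Perrin-Riou's regulator $\cL(x)$ is the $D$-valued distribution on $\Gamma$ with Mellin transform $(1-\vp)x$. For a critical $\rho=\chi^j\delta$, we view $\exp^*(x_\rho)$ as an element of $E\nu_1$. By \cite[Theorem~B.5]{LZ}, up to a non-zero constant,
\begin{equation}\label{eq:interp}
\cL(x)(\rho)=
\begin{cases}
(1-p^j\vp)(1-p^{-1-j}\vp^{-1})^{-1}\exp^*(x_\rho)&\text{if }\delta=1,\\
\vp\exp^*(x_\rho)&\text{if }\delta\ne1.
\end{cases}
\end{equation}
The eigenvalues of $\vp$ have complex absolute value $p^{-h/2}$, and $h$ is odd. So these operators are invertible, and the kernel of $\exp^*$ is the Bloch--Kato subgroup $\Hf$.

\begin{proposition}\label{prop:zeros}
The determinant of $(\Col_{f,1},\Col_{f,2})$ is a unit multiple of $\mathfrak d=\prod_{j=0}^{k-2}(\gamma-\chi(\gamma)^j)$. All zeros of $\Col_{f,i}$ are critical and simple. They are
\begin{itemize}
\item the characters $\chi^j$ with $a_p(f)=p^j+p^{k-2-j}$, if $i=1$;
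\item the characters $\chi^j\delta$ with $\delta\ne1$, if $i=2$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:col}, we have $\cL=\Col_{f,1}M_1+\Col_{f,2}M_2$, where $M_i$ has Mellin transform $(1+\pi)\vp(n_i)$. Property (W3) gives $n_i\equiv u_i(t)\nu_i\bmod t^h$ with $u_i$ independent of $f$, because the only $\Gamma$-invariants of $E[t]/t^h$ are the constants. Write $\partial_j=(d/dt)^j|_{t=0}$. As $M_i$ is supported on $\Gamma_0$, at a critical character we get
\begin{equation}\label{eq:M}
M_i(\chi^j\delta)=\partial_j\big((1+\pi)\vp(n_i)\big)=m_{i,j}\,\vp(\nu_i),
\end{equation}
with $m_{i,j}$ independent of $f$. The map $\partial_j$ is $\Lambda(\Gamma)$-linear via $\chi^j$, and it sends $(1+\pi)\vp(\pi^jn_i)$ to $j!\,p^j\vp(\nu_i)$. Its values on a basis of $(\vp^*\NN_f)^{\psi=0}$ therefore span $D$. Hence $m_{i,j}\ne0$, and $m_{i,j}\Col_{f,i}(x)(\rho)$ is the $\nu_i$-coordinate of $\vp^{-1}\cL(x)(\rho)$.

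If $\delta\ne1$, this vector lies in $E\nu_1$ by \eqref{eq:interp}. Suppose that $\delta=1$. Since $\vp^{-1}+p^h\vp=a_p(f)$, the inverse of $1-p^{-1-j}\vp^{-1}$ is a scalar multiple of $1-p^{k-2-j}\vp$. So the vector is a multiple of
\[
(\vp^{-1}-p^j)(1-p^{k-2-j}\vp)\nu_1=\big(a_p(f)-p^j-p^{k-2-j}\big)\nu_1+p^{k-2}(1-p)\nu_2 .
\]
In both cases it lies on a line independent of $x$. Hence $\mathfrak d$ divides the determinant.

Now put $B=\vp^*\bar\NN_f$. By (W1), $B\supset\bar\NN_f$ with quotient of dimension $(p-1)h$. The map $1-\vp$ is injective on $\bar\NN_f$. It is bijective on $\pi^{h+1}\bar\NN_f$, where $\vp$ is topologically nilpotent. Thus $B/(1-\vp)\bar\NN_f$ also has dimension $(p-1)h$. Since $\psi(1-\vp)=\psi-1$, the cokernel of $1-\vp:\bar\NN_f^{\psi=1}\to B^{\psi=0}$ embeds in it. So the determinant has $\mu=0$ on each component, and its $\lambda$-invariants add up to at most $(p-1)h$. It is therefore $\mathfrak d$ times a unit.

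It follows that all zeros are critical and simple. It also follows that $(\Col_{f,1},\Col_{f,2})$ has rank exactly one at each critical character. The zeros can now be read off from the two lines above.
\end{proof}

\section{Algebraic Iwasawa invariants}

\subsection{A divisibility criterion}

Write $A=A_f(\xi)$. Since $H^0(\Kinf,A)=0$, we have
\[
Y:=H^1_\Sigma(\Kinf,A[\vpi])=H^1_\Sigma(\Kinf,A)[\vpi].
\]
An element $z\in P_f$ defines a map
\[
\loc_z:H^1_\Sigma(\Kinf,A)\to\Lambda^\vee,\qquad c\mapsto\big(r\mapsto\langle rz,c_p\rangle\big).
\]
Its restriction $\loc_{\bar z}:Y\to\Omega^\vee$ depends only on $\bar\T_f(\xi^{-1})$ and $\bar z$.

\begin{proposition}\label{prop:div}
If $\ker\loc_{\bar z}$ is finite, then $\loc_{\bar z}$ is surjective and $\ker\loc_z$ is divisible.
\end{proposition}

\begin{proof}
Put $Y'=H^2_\Sigma(\Kinf,A[\vpi])$. The Hochschild--Serre spectral sequence gives
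\[
\dim H^1_\Sigma(\QQ,A[\vpi])=\dim Y^{\Gamma_0},\qquad
\dim H^2_\Sigma(\QQ,A[\vpi])=\dim Y_{\Gamma_0}+\dim (Y')^{\Gamma_0}.
\]
The representation $A[\vpi]$ is odd and has no invariants. By Tate's Euler characteristic formula, the first dimension exceeds the second by $1$. Thus
\[
\corank_\Omega Y=\dim Y^{\Gamma_0}-\dim Y_{\Gamma_0}=1+\dim (Y')^{\Gamma_0}.
\]
Our hypothesis gives $\corank_\Omega Y\le1$. So $Y$ is infinite and $(Y')^{\Gamma_0}=0$, whence $Y'=0$. Every proper submodule of $\Omega^\vee$ is finite, so $\loc_{\bar z}$ is onto. Since $Y'=0$, the group $H^1_\Sigma(\Kinf,A)$ is divisible.

Let $c\in\ker\loc_z$ and write $c=\vpi c'$. Then $\loc_z(c')$ is killed by $\vpi$, so it equals $\loc_z(y)$ for some $y\in Y$. Hence $c=\vpi(c'-y)$ with $c'-y\in\ker\loc_z$.
\end{proof}

\subsection{Congruent modular forms}

Let $\lambda_i(f)$ and $\lambda_i^{\Sigma_0}(f)$ denote the $\lambda$-invariants of $\Sel_i(A_f(\xi)/\Kinf)$ and $\Sel_i^{\Sigma_0}(A_f(\xi)/\Kinf)$. We can now prove the main theorem.

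\begin{theorem}\label{thm:main}
Let $i\in\{1,2\}$, $s\in\ZZ$ and $\theta\in\hat\Delta$. Then $\Sel_i(A_f(\xi)/\Kinf)$ is cotorsion with $\mu=0$ if and only if $\Sel_i(A_g(\xi)/\Kinf)$ is. When this holds,
\[
\lambda_i^{\Sigma_0}(f)+e_i(f)=\lambda_i^{\Sigma_0}(g)+e_i(g).
\]
Here $e_2(f)=e_2(g)$, while $e_1(f)$ is the number of $j\in\{0,\dots,k-2\}$ with $\omega^j=\xi|_\Delta$ and $a_p(f)=p^j+p^{k-2-j}$. In particular, $\lambda_i^{\Sigma_0}(f)=\lambda_i^{\Sigma_0}(g)$ if $i=2$, or if neither form admits such a $j$.
\end{theorem}

\begin{proof}
Choose bases of $P_f$ and $P_g$ with the same reduction. Let $(a,b)$ be the matrix of $\Col_{f,i}:P_f\to\Lambda$, and put $z=(b,-a)\in P_f$. By Lemma~\ref{lem:red}, $\bar z$ is non-zero and is the same for $f$ and $g$. So $R=\ker\loc_{\bar z}$ is also the same for both forms.

Write $z=\mathfrak cw$ with $\mathfrak c=\gcd(a,b)$. Then $w$ generates $L_{f,i}$, so $S=\ker\loc_w$ is the non-primitive Selmer group of $f$. Moreover $\bar{\mathfrak c}\ne0$ and $\dim\Omega/\bar{\mathfrak c}=e_i(f)$. We have an exact sequence
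\[
0\to S[\vpi]\to R\xrightarrow{\ \loc_{\bar w}\ }(\Omega/\bar{\mathfrak c})^\vee .
\]
Thus $R$ is finite if and only if $S[\vpi]$ is finite, that is, if and only if $S$ is cotorsion with $\mu=0$. This property is unaffected by the local conditions above $\Sigma_0$, since the local groups there are cofinitely generated over $\cO$. The first assertion follows.

If $R$ is finite, Proposition~\ref{prop:div} applied to $w$ shows that the last arrow is onto and that $S$ is divisible. Therefore
\[
\dim R=\dim S[\vpi]+e_i(f)=\lambda_i^{\Sigma_0}(f)+e_i(f),
\]
and likewise for $g$. The values of $e_i$ are given by Proposition~\ref{prop:zeros}.
\end{proof}

The formula for the primitive groups follows in the usual way. Let $r_\ell$ be the number of places of $\Kinf$ above $\ell$.

\begin{corollary}\label{cor:prim}
Under the equivalent conditions of Theorem~\ref{thm:main},
\[
\lambda_i(f)+e_i(f)+\sum_{\ell\in\Sigma_0}r_\ell d_\ell(f)=\lambda_i(g)+e_i(g)+\sum_{\ell\in\Sigma_0}r_\ell d_\ell(g).
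\]
\end{corollary}

\begin{proof}
Let $\mathbf H^n$ be the $\Sigma$-ramified Iwasawa cohomology of $\T_f(\xi^{-1})$ along $\Kinf/\QQ$. Poitou--Tate duality \cite[Proposition~A.3.2]{PR} gives an exact sequence
\[
0\to Z\to\mathbf H^1\to P_f/L_{f,i}\to\Sel_i(A/\Kinf)^\vee\to\mathbf H^2,
\]
which defines $Z$, and whose last map has torsion cokernel. We have $\rank\mathbf H^1-\rank\mathbf H^2=1$ by the Euler characteristic formula, so $Z$ is torsion. But $\mathbf H^1$ is torsion-free, because $H^0(\QQ,\bar\T_f(\xi^{-1}))=0$. Hence $Z=0$. By the same duality, $H^1_\Sigma(\Kinf,A)$ surjects onto $L_{f,i}^\vee\oplus\bigoplus_{v\mid\ell\in\Sigma_0}H^1(K_{\infty,v},A)$. So $\lambda_i^{\Sigma_0}(f)=\lambda_i(f)+\sum r_\ell d_\ell(f)$, and similarly for $g$.
\end{proof}

\section{Parity of ranks}

In this section the twist is self-dual: $s=k/2-1$ and $\theta^2=1$. Put $T=\T_f(\xi^{-1})$ and $V=T\otimes E$. Then $\det T=\chi$ and $A=A_f(\xi)\cong V/T$.

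By (W1), $\vp$ multiplies $n_1\wedge n_2$ by $q^{-h}$. This determines the action of $\Gamma$ on $n_1\wedge n_2$, since that action commutes with $\vp$ and is trivial modulo $\pi$. The chosen bases therefore identify $\bigwedge^2\T_f$ with $\bigwedge^2\T_g$, and we fix one isomorphism of these with $\cO(h)$. For each form we obtain a perfect alternating pairing $T\times T\to\cO(1)$, and the two pairings agree on $\bar T$. The induced local Tate pairings $\langle\ ,\ \rangle$ are symmetric.

Let $\cS_f$ be the set of $\ell\in\Sigma_0$ for which $d_\ell(f)$ is odd. Explicitly, $\ell\in\cS_f$ if and only if, modulo $\vpi$, either
\begin{itemize}
\item $\ell\nmid N_f$, $a_\ell(f)\equiv\theta(\ell)(\ell^{k/2}+\ell^{k/2-1})$ and $\ell\not\equiv1$; or
\item $\ell\mid N_f$ and $a_\ell(f)\equiv\theta(\ell)\ell^{k/2}$.
\end{itemize}
This is the set $\cS^\theta_{f,s}$ of \cite{HL}, once the exponent $s$ in their Lemma~5.4 is read as $s+1$, as their Proposition~5.1 requires.

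For a prime $v\in\Sigma$, let $W_{f,v}\subset H^1(\QQ_v,\bar T)$ be the image of $\Hf(\QQ_v,T)$. It is also the preimage of $\Hf(\QQ_v,A)$. By local duality it is Lagrangian, that is, equal to its own orthogonal complement. We begin with the prime $p$.

\begin{lemma}\label{lem:atp}
We have $W_{f,p}=W_{g,p}$.
\end{lemma}

\begin{proof}
For $x,y\in H_f$, put
\[
[x,y]=\mathfrak d^{-1}\big(\Col_{f,1}(x)\Col_{f,2}(y)-\Col_{f,2}(x)\Col_{f,1}(y)\big).
\]
By Proposition~\ref{prop:zeros}, this specializes at $\xi$ to a perfect alternating form on $H^1(\Qp,T)\cong\cO^2$. By Lemma~\ref{lem:red}, its reduction is the same for $f$ and $g$.

Perrin-Riou's reciprocity law \cite[Theorem~B.6]{LZ}, after twisting the second variable by $\chi^{k-2}$, says that for $u\in\Zp$,
\begin{equation}\label{eq:rec}
\cL(x)(\xi\kappa^u)\wedge\cL(y)(\xi\kappa^{-u})
=c\prod_{j=0}^{k-2}(s+u-j)\cdot\langle x_{\xi\kappa^u},y_{\xi\kappa^{-u}}\rangle\,\nu_1\wedge\nu_2 .
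\end{equation}
With our normalization, the constant $c\ne0$ is the same for both forms. On the other hand,
\begin{equation}\label{eq:wedge}
\cL(x)\wedge\cL(y)=\mathfrak d\,[x,y]\,M_1\wedge M_2 .
\end{equation}

Suppose that $y_\xi$ generates $\Hf(\Qp,T)$, so that $\cL(y)(\xi)=0$. Evaluate \eqref{eq:wedge} at $\xi\kappa^u$, and differentiate both identities at $u=0$. The two left sides have opposite derivatives. The functions $\mathfrak d(\xi\kappa^u)$ and $\prod_j(s+u-j)$ have simple zeros at $u=0$. By \eqref{eq:M}, $(M_1\wedge M_2)(\xi)=p^{-h}m_{1,s}m_{2,s}\,\nu_1\wedge\nu_2$. Therefore
\[
[x_\xi,y_\xi]=C\langle x_\xi,y_\xi\rangle\qquad\text{for all }x,
\]
with $C$ independent of the form. Both pairings are perfect and $y_\xi$ is primitive, so $C$ is a unit.

The bilinear form $[\ ,\ ]-C\langle\ ,\ \rangle$ on the plane $H^1(\Qp,\bar T)$ is non-zero, since its alternating part is. Its right kernel contains both lines $W_{f,p}$ and $W_{g,p}$. Hence they coincide.
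\end{proof}

Now let $\ell\in\Sigma_0$, with inertia group $I$ and arithmetic Frobenius $\Fr$. The eigenvalues of $\Fr$ on $V^I$ have complex absolute value $\ell^{1/2}$ or $\ell$. Hence $\Fr-1$ is onto on the divisible part $(A^I)_{\mathrm{div}}$, and $H^1(\QQ_\ell,V)=0$. In particular $\Hf(\QQ_\ell,A)=0$. Put $\Phi=A^I/(A^I)_{\mathrm{div}}$. There is an exact sequence
\begin{equation}\label{eq:Phi}
0\to(A^I)_{\mathrm{div}}[\vpi]\to\bar T^I\to\Phi[\vpi]\to0 .
\end{equation}
The eigenvalue $1$ of $\Fr$ has multiplicity $d_\ell(f)$ on the first term. Let $b_\ell$ be its multiplicity on $\bar T^I$, which is the same for $f$ and $g$.

\begin{lemma}\label{lem:sym}
There is a perfect symmetric $\Fr$-invariant pairing $\Phi\times\Phi\to E/\cO$.
\end{lemma}

\begin{proof}
We may assume that $\bar T^I\ne0$. As $\det T$ is unramified, $I$ is then unipotent on $\bar T$. So $I$ acts on $T$ through its pro-$p$ quotient, with a generator $\tau$ satisfying $\Fr\,\tau\,\Fr^{-1}=\tau^\ell$. Put $J=\tau-\tau^{-1}$. Since $\tau+1$ is invertible on $T$,
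\[
\Phi=\{v\in V:Jv\in T\}/(T+\ker J).
\]
The operator $J$ is skew-adjoint for the alternating form $v\wedge w$ on $V$. Thus $(v,w)=v\wedge Jw\bmod\cO$ is a well-defined symmetric pairing on $\Phi$. It is perfect, because the vectors which pair integrally with $T\cap JV$ are those of $T+\ker J$.

Finally, $(\Fr^{-1}v,\Fr^{-1}w)=\ell^{-1}v\wedge(\tau^\ell-\tau^{-\ell})w$. We can write $\tau^\ell-\tau^{-\ell}=\ell J+JQJ$ with $Q\in\cO[\tau]$. As $v\wedge JQJw=-Jv\wedge QJw$ lies in $\cO$, the pairing is invariant.
\end{proof}

The unramified subgroup $U_\ell=\bar T^I/(\Fr-1)$ of $H^1(\QQ_\ell,\bar T)$ is isotropic and has half the dimension. So it is Lagrangian, and it does not depend on the form.

\begin{lemma}\label{lem:atl}
We have $\dim U_\ell/(U_\ell\cap W_{f,\ell})\equiv b_\ell+d_\ell(f)\bmod2$.
\end{lemma}

\begin{proof}
The quotient is the image of $U_\ell$ in $A^I/(\Fr-1)=\Phi/(\Fr-1)$. By \eqref{eq:Phi}, this is the image of $\Phi[\vpi]$. Only the summand $\Phi_1$ of $\Phi$ on which $\Fr-1$ is nilpotent contributes. So the dimension is
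\[
\dim\Phi_1[\vpi]-\dim\big((\Fr-1)\Phi_1\big)[\vpi],
\]
and the first term is $b_\ell-d_\ell(f)$.

The pairing of Lemma~\ref{lem:sym} is perfect on $\Phi_1$, by invariance. The form $((\Fr-\Fr^{-1})v,w)$ on $\Phi_1$ is alternating. Its radical is $\ker(\Fr-1)$, since $\Fr+1$ is invertible there. Hence $(\Fr-1)\Phi_1$ carries a perfect alternating pairing, and the second term is even.
\end{proof}

\begin{theorem}\label{thm:parity}
Let $s=k/2-1$ and $\theta^2=1$. Then
\[
\corank_\cO\Sel_{\BK}(A_f(\xi)/\QQ)+|\cS_f|\equiv\corank_\cO\Sel_{\BK}(A_g(\xi)/\QQ)+|\cS_g|\mod2 .
\]
The same holds with $\Sel_i$ in place of the Bloch--Kato group whenever $\xi$ is a zero of neither $\Col_{f,i}$ nor $\Col_{g,i}$, that is, when
\begin{itemize}
\item $i=2$ and $\theta=1$; or
\item $i=1$ and $\theta\ne1$; or
\item $i=1$, $\theta=1$, and neither $a_p(f)$ nor $a_p(g)$ equals $2p^{k/2-1}$.
\end{itemize}
\end{theorem}

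\begin{proof}
In the quadratic space $\bigoplus_{v\in\Sigma}H^1(\QQ_v,\bar T)$, consider
\[
W=\bigoplus_vW_{f,v},\qquad U=W_{f,p}\oplus\bigoplus_{\ell\in\Sigma_0}U_\ell,
\]
and the image $Z$ of $H^1_\Sigma(\QQ,\bar T)$. All three are Lagrangian, the last by Poitou--Tate duality. Lagrangians fall into two families, and two of them lie in the same family exactly when their intersection has even codimension in each (see \cite[\S2]{KMR}). Hence
\[
\dim(Z\cap W)\equiv\dim(Z\cap U)+\dim U/(U\cap W)\mod 2 .
\]

Let $S_W$ and $S_U$ be the preimages of $W$ and $U$ in $H^1_\Sigma(\QQ,\bar T)$. Then $S_W=\Sel_{\BK}(A/\QQ)[\vpi]$. By \cite[Theorems~1 and~2]{Fl}, the quotient of $\Sel_{\BK}(A/\QQ)$ by its divisible part has a perfect skew-symmetric $\cO$-bilinear pairing. So $\dim S_W$ has the parity of the corank. Lemma~\ref{lem:atl} now gives
\[
\corank_\cO\Sel_{\BK}(A/\QQ)+|\cS_f|\equiv\dim S_U+\sum_{\ell\in\Sigma_0}b_\ell\mod2 .
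\]
By Lemma~\ref{lem:atp}, the right side is the same for $f$ and $g$.

Suppose that $\xi$ is not a zero of $\Col_{f,i}$. By \eqref{eq:interp} and \eqref{eq:M}, the specialization of $\Col_{f,i}$ at $\xi$ is a non-zero multiple of $\exp^*$. A generator of $L_{f,i}$ has coprime coordinates, so its image in $H^1(\Qp,V)$ is non-zero and spans $\Hf(\Qp,V)$. The groups $H^1(\QQ_\ell,A)$ are finite for $\ell\ne p$. Hence $\Sel_i(A/\QQ)$ and $\Sel_{\BK}(A/\QQ)$ have the same corank.
\end{proof}

In \cite{HL}, the next result is deduced from the parity theorem of \cite{Ne13}. The proof below is local and uses only \textbf{(cong)}. Let $r_{\mathrm{an}}(f)$ be the order of vanishing of the $L$-function of $f$ at $k/2$.

\begin{theorem}\label{thm:analytic}
With $s=k/2-1$ and $\theta=1$, we have
\[
r_{\mathrm{an}}(f)+|\cS_f|\equiv r_{\mathrm{an}}(g)+|\cS_g|\mod2 .
\]
\end{theorem}

\begin{proof}
We have $(-1)^{r_{\mathrm{an}}(f)}=(-1)^{k/2}\prod_{\ell\in\Sigma_0}w_\ell(f)$, where $w_\ell(f)=\pm1$ is the local root number of $V$. By Deligne \cite[\S\S5--6, 8.12]{De}, the modified constant
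\[
\varepsilon_0=w_\ell(f)\det(-\Fr^{-1}\mid V^I)
\]
is a unit whose reduction depends only on $\bar T|_{G_{\QQ_\ell}}$.

By Lemma~\ref{lem:sym}, $\Phi[\vpi]$ is dual to $\Phi/\vpi$. These two modules have the same composition factors, as $\Phi$ is finite. So the multiset of eigenvalues of $\Fr$ on $\Phi[\vpi]$ is stable under inversion, which gives $\det(-\Fr^{-1}\mid\Phi[\vpi])=(-1)^{b_\ell-d_\ell(f)}$. From \eqref{eq:Phi} we obtain, in $\FF$,
\[
(-1)^{d_\ell(f)}w_\ell(f)=(-1)^{b_\ell}\,\bar\varepsilon_0\,\det(-\Fr^{-1}\mid\bar T^I)^{-1}.
\]
The right side is the same for $f$ and $g$. Since $p$ is odd, so is the sign on the left. Taking the product over $\ell$ proves the theorem.
\end{proof}

\section{Hypotheses and examples}\label{sec:hyp}

Of the six hypotheses listed in \cite[\S7]{HL}, we have assumed only \textbf{(BLZ)} and \textbf{(cong)}. The hypotheses \textbf{(irred)} and \textbf{(inv)} follow from \textbf{(BLZ)}. Cotorsion and the vanishing of $\mu$ occur only as the equivalent conditions of Theorem~\ref{thm:main}. It remains to explain where our statements differ from the printed ones.

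\begin{example}
The terms $e_i$ arise because division by $\gcd(a,b)$ need not commute with reduction modulo $\vpi$. This is not taken into account in \cite[Lemma~4.4]{HL}. The terms cancel if $k=2$ or if $a_p(f)=a_p(g)=0$, but not always.

The tables of \cite{HL} list the weight $4$ forms $f=$ 32.4.1.c and $g=$ 96.4.1.c as congruent modulo $5$. They have $a_5(f)=-10$ and $a_5(g)=10=5+5$. For $\xi|_\Delta=\omega$ we get $e_1(f)=0$ and $e_1(g)=1$. If $\mu=0$ for this component, which we have not checked, then $\lambda_1^{\Sigma_0}(f)=\lambda_1^{\Sigma_0}(g)+1$.
\end{example}

\begin{example}
The congruence of Theorem~\ref{thm:parity} fails for general $s$. Take $p=3$ and the newform of the curve $X_0(17)$, for which $a_3=a_{11}=0$. Its $3$-Selmer group is trivial and its Tamagawa number is $4$. By Kobayashi's control theorem \cite{Kob}, its signed Selmer groups over $\Kinf$ vanish.

Since $a_{11}\equiv\pm(11+1)\bmod3$, level raising \cite{Ri90} gives congruent newforms $g_\pm$ of level $187$ with $a_{11}(g_\pm)=\pm1$. The residual representation is ramified at $17$, so $a_{17}(g_+)=a_{17}(g_-)$. By Theorem~\ref{thm:main}, both groups $\Sel_i(A_{g_\pm}/\Kinf)$ are cotorsion with $\mu=0$.

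For even $s$, the group $\Sel_i(A_{g_\pm}(\chi^s)/\QQ)$ embeds in $(\Sel_i(A_{g_\pm}/\Kinf)\otimes\kappa^s)^{\Gamma_0}$. So it is finite for all but finitely many such $s$. But the sets $\cS^{\mathbf 1}_{g_+,s}$ and $\cS^{\mathbf 1}_{g_-,s}$ of \cite{HL} differ exactly in the prime $11$, with either reading of the exponent. Hence the congruence fails. For arbitrary twists, the statement that survives is Corollary~\ref{cor:prim}.
\end{example}

Finally, we consider the self-dual cases omitted from Theorem~\ref{thm:parity}.

\begin{proposition}
Suppose that $\xi$ is self-dual and is a zero of $\Col_{f,i}$. If the line spanned by the image of $L_{f,i}$ in $H^1(\Qp,V)$ is isotropic, then the coranks of $\Sel_i(A/\QQ)$ and $\Sel_{\BK}(A/\QQ)$ differ by exactly one. The line is isotropic if $a_p(f)=0$.
\end{proposition}

\begin{proof}
Divide $\Col_{f,i}$ by the linear factor vanishing at $\xi$. By Proposition~\ref{prop:zeros}, the determinant is then non-zero at $\xi$. So $\Col_{f,3-i}$ does not vanish on our line, and the line differs from $\Hf(\Qp,V)$. If it is isotropic, these are the two isotropic lines of the plane $H^1(\Qp,V)$. By Poitou--Tate duality, the image of $H^1_\Sigma(\QQ,V)$ is exactly one of them. This proves the first claim.

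If $a_p(f)=0$, then $\Gamma$ acts diagonally on $n_1,n_2$ \cite[\S3.1]{BLZ}. So $M_1$ and $M_2$ take values in $E\vp(\nu_1)$ and $E\vp(\nu_2)$ respectively. The left side of \eqref{eq:rec} then vanishes for $x=y\in\ker\Col_{f,i}$. Dividing by $u$ and letting $u\to0$ gives $\langle y_\xi,y_\xi\rangle=0$.
\end{proof}

Assume that the lines concerned are isotropic. The signed congruence then holds when $\xi$ is a zero for both forms, and fails when it is a zero for just one. In particular, if $a_p(f)=a_p(g)=0$, it holds unconditionally for both signs and both self-dual twists.

Isotropy in general would follow from \cite[Lemma~2.1]{HL}. We have not relied on that lemma, because its proof omits the inversion $u\mapsto-u$ in \eqref{eq:rec}. We make no claim about the signed congruence when one of the lines is not isotropic. This has no bearing on Theorems~\ref{thm:main} and~\ref{thm:analytic}.

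\end{document}
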